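\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\title{The mean square of the Riemann zeta function along a quadratic sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
\subsection{The problem and the main results}
Let $P$ be a real polynomial of degree two, for instance $P(n)=n^2$. The points $\half+iP(n)$ form a thin subset of the critical line, since only about $T^{1/2}$ of them lie below height $T$. The Lindel\"of hypothesis predicts that
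\begin{equation}
 D(N)=\sum_{n\le N}|\zeta(\half+iP(n))|^2
\end{equation}
is $O(N^{1+\eps})$. For linear $P$ the corresponding sum is well understood, because it can be compared with an integral. For quadratic $P$ that comparison loses a factor $N$, and the known higher moments of $\zeta$ give only $D(N)\ll N^{3/2+\eps}$.

By conjugation we may assume that
\begin{equation}\label{eq:P}
 P(n)=2\pi\alpha(n+\beta)^2+c,\qquad \alpha>0.
\end{equation}
The polynomial is fixed throughout, and implied constants may depend on it.

\begin{theorem}\label{thm:discrete}
For every real quadratic polynomial $P$ we have $D(N)\ll N^{7/6+\eps}$.
\end{theorem}

Thus $\zeta(\half+it)$ is $O(t^{1/24+\eps})$ in mean square along $t=P(n)$. This is the bound that would follow from the conjectured twelfth moment $\int_0^T|\zeta(\half+it)|^{12}\,dt\ll T^{1+\eps}$.

Theorem \ref{thm:discrete} comes from an asymptotic formula in which each point is thickened to a short interval. Fix smooth functions $w_1$ and $w_2$, compactly supported in $(0,\infty)$ and in $\R$ respectively. Put $\widehat{w_2}(\xi)=\int w_2(v)e^{iv\xi}\,dv$ and
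\begin{equation}
 I(N,H)=\sum_n w_1\Big(\frac nN\Big)\int_{\R}w_2\Big(\frac vH\Big)|\zeta(\half+iP(n)+iv)|^2\,dv .
\end{equation}

\begin{theorem}\label{thm:main}
For large $N$ and $N^\eps\le H\le N$ we have
\begin{equation}\label{eq:main}
 I(N,H)=H\widehat{w_2}(0)\sum_n w_1\Big(\frac nN\Big)\Big(\log\frac{P(n)}{2\pi}+2\gamma\Big)+O\big(N^{7/6+\eps}+HN^{98/99+\eps}\big),
\end{equation}
where $\gamma$ is Euler's constant.
\end{theorem}

This is an asymptotic formula once $H$ exceeds $N^{1/6}$ by a small power of $N$. In terms of the height $T\asymp N^2$, the intervals may be as short as $T^{1/12+\eps}$.

To the right of the critical line we obtain an asymptotic formula with no thickening. Here we assume that
\begin{equation}\label{eq:nonres}
 \alpha\log r\notin\Q\quad\text{for every rational } r>1.
\end{equation}
This excludes only countably many $\alpha$. By the Gelfond--Schneider theorem it holds whenever the leading coefficient of $P$ is algebraic.

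\begin{theorem}\label{thm:offline}
Assume \eqref{eq:nonres}, and let $2/3<\sigma<1$. Then
\[
 \lim_{N\to\infty}\frac1N\sum_{n\le N}|\zeta(\sigma+iP(n))|^2=\zeta(2\sigma).
\]
\end{theorem}

The proof also determines the distribution of values. Let $X_p$, for $p$ prime, be independent random variables, uniform on the unit circle.

\begin{corollary}\label{cor}
Assume \eqref{eq:nonres}, and choose $n\le N$ uniformly at random. On each compact subset of $2/3<\Re s<1$, the random function $\zeta(s+iP(n))$ converges in law to $\prod_p(1-X_pp^{-s})^{-1}$ as $N\to\infty$. Moreover, for fixed $\sigma>2/3$, the integers $n$ for which $\zeta$ has a zero $\rho$ with $\Re\rho\ge\sigma$ and $|\Im\rho-P(n)|\le1$ have density zero.
\end{corollary}

We do not reach the conjectured bound $D(N)\ll N^{1+\eps}$, nor the range $1/2<\sigma\le2/3$. Section \ref{sec:spec} explains where the argument stops.

\subsection{Relation to earlier work}
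For linear $P$, discrete moments to the right of the critical line go back to Good \cite{Good}. The mean square on the line was evaluated by Li and Radziwi\l\l\ \cite{LR}; see also Kobayashi \cite{K}. The closest work on polynomials of higher degree is that of Sourmelidis \cite{S}, who used mean values of Weyl sums to obtain discrete second moments near the line $\sigma=1$. Value distribution under non-linear shifts has been studied by Pa\'nkowski \cite{Pa} in connection with universality.

On the critical line we know of no earlier estimate for $D(N)$ that uses the shape of the sequence. Bourgain's bound $\zeta(\half+it)\ll t^{13/84+\eps}$ \cite{B} gives $D(N)\ll N^{34/21+\eps}$. The fourth moment and Heath-Brown's twelfth moment \cite{HB} each give $N^{3/2+\eps}$ by H\"older's inequality. Both moments allow $|\zeta|$ to have size $T^{1/8}$ at $T^{1/2}$ well-spaced points. Theorem \ref{thm:discrete} shows that these points cannot be the values of a fixed quadratic polynomial.

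Theorem \ref{thm:main} should be compared with results for a single interval. Write
\[
 \int_0^T|\zeta(\half+it)|^2\,dt=T\log\frac{T}{2\pi}+(2\gamma-1)T+E(T).
\]
Heath-Brown and Huxley \cite{HBH} proved that
\begin{equation}\label{eq:E}
 E(T)\ll T^{7/22+\eps},
\end{equation}
and the exponent has since been lowered slightly. Even the conjecture $E(T)\ll T^{1/4+\eps}$, applied to each interval separately, would require $H>N^{1/2}$.

Finally, the density hypothesis allows $T^{2-2\sigma+\eps}$ zeros with real part at least $\sigma$ up to height $T$. It therefore implies the last assertion of Corollary \ref{cor} only for $\sigma>3/4$.

\subsection{Outline of the method}
The approximate functional equation leads to sums of the rough shape
\[
 \sum_{n\asymp N}\ \sum_{a,b\asymp M}e\big(\alpha n^2\log(a/b)\big),\qquad M\ll N,
\]
where $e(x)=e^{2\pi ix}$. The phase is homogeneous of degree two in $(n,a,b)$, so its Hessian is constant along rays. We cut the range into $N^{4/3}$ thin cones, without any cut in the radial direction, and on each cone the sum is a smoothly weighted quadratic exponential sum. Square-root cancellation on each cone would give the total $N^{7/6}M$.

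Square-root cancellation can fail on an individual cone. The failure is measured by the height of a lattice in $\R^6$, as in the work of G\"otze \cite{Go} and of Buterus, G\"otze, Hille and Margulis \cite{BGHM}. Near a given value of $a/b$ we approximate the logarithm by a fractional linear function; approximations of this kind appear in work of Huxley \cite{Hu}. The lattices then lie along a unipotent orbit in two copies of the symmetric square representation of $\mathrm{SL}_2$. (Symmetric squares also arise in Elkies's study \cite{El} of points near curves.) The method of Eskin, Margulis and Mozes \cite{EMM} bounds the average of the square root of the height along such an orbit, and the square root is exactly the power we need.

For small $M$ we sum over $n$ first. We then show that few fractions $a/b$ give a large sum, by multiplying such fractions together.

\section{Proof of Theorem \ref{thm:main}}
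We first note that Theorem \ref{thm:main} implies Theorem \ref{thm:discrete}. For $t\ge10$ we have \cite[Lemma 7.1]{Iv}
\[
 |\zeta(\half+it)|^2\ll(\log t)\Big(1+\int_{|v|\le\log^2t}|\zeta(\half+it+iv)|^2\,dv\Big).
\]
It is therefore enough to apply \eqref{eq:main} with $H=N^\eps$ and suitable nonnegative weights, and to sum over dyadic ranges of $n$.

\subsection{Reduction to exponential sums}
From now on $N$ is large and
\[
 \delta=N^{-2/3}.
\]
Let $W$ be smooth and supported in a fixed compact subset of $(0,\infty)^3$, with each derivative $O(1)$. For $M\ge1$ and a function $\psi$ on $\R$, put
\begin{equation}\label{eq:S}
 S=\sum_{\nu\in\Z+\beta}\ \sum_{a,b\ge1}W\Big(\frac\nu N,\frac aM,\frac bM\Big)\,\psi\Big(\log\frac ab\Big)\,e\Big(\alpha\nu^2\log\frac ab\Big).
\end{equation}

\begin{proposition}\label{prop:large}
Let $M\ge N^{1/3}$ and $\delta\le\Theta\le1$. Suppose that $\psi(\theta)$ is smooth, is supported where $|\theta|+\delta\asymp\Theta$, and satisfies $\psi^{(j)}\ll_j\delta^{-j}$ for $j\ge0$. Then
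\[
 S\ll (MN)^\eps M\Big(1+\frac MN\Big)\big(N^{7/6}\Theta+N^{2/3}\Theta^{-1/2}\big).
\]
\end{proposition}

\begin{proposition}\label{prop:small}
Let $M\le N^{1/2}$ and $0<\Theta\le1$. Suppose that $\psi(\theta)\ll1$ and that $\psi$ is supported where $|\theta|\ll\Theta$. Then the terms with $a\ne b$ contribute $O(NM^{4/3+\eps}\Theta^{5/6})$ to $S$.
\end{proposition}

We deduce Theorem \ref{thm:main} from these two estimates. Let $\mathcal M$ be the main term in \eqref{eq:main} divided by $H$. Integration by parts and \eqref{eq:E} give
\begin{equation}\label{eq:long}
 I(N,G)=G\mathcal M+O(N^{18/11+\eps})\qquad(1\le G\le N).
\end{equation}
This proves the theorem for $H\ge N^{64/99}$. So we fix $G=N^{64/99}$, which is less than $\delta^{-1}$, and assume $H\le G$. By \eqref{eq:long}, it suffices to show that
\begin{equation}\label{eq:goal}
 I(N,H)-\frac HGI(N,G)\ll N^{7/6+\eps}+HN^{98/99+\eps}.
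\end{equation}

The approximate functional equation \cite[Theorem 5.3]{IK} and Stirling's formula give, for large $t$,
\[
 |\zeta(\half+it)|^2=2\sum_{a,b\ge1}\frac{(a/b)^{it}}{\sqrt{ab}}V\Big(\frac{2\pi ab}t\Big)+O(t^{-1/2+\eps}),
 \qquad V(y)=\frac1{2\pi i}\int_{(1)}y^{-w}e^{w^2}\frac{dw}w .
\]
Here $y^jV^{(j)}(y)\ll_{j,A}(1+y)^{-A}$. We use this with $t=P(n)+v$ and $v\ll G$, and write $\nu=n+\beta$. Replacing $t$ by $2\pi\alpha\nu^2$ in the argument of $V$ changes the sum by $O(GN^{-1+\eps})$. After integrating over $v$, we find that the left side of \eqref{eq:goal} is
\[
 2H\sum_nw_1\Big(\frac nN\Big)\sum_{a,b\ge1}\frac{(a/b)^{iP(n)}}{\sqrt{ab}}V\Big(\frac{ab}{\alpha\nu^2}\Big)\Psi\Big(\log\frac ab\Big)+O(HGN^\eps),
\]
where $\Psi(\theta)=\widehat{w_2}(H\theta)-\widehat{w_2}(G\theta)$.

Apply smooth dyadic partitions of unity to restrict to $a\asymp M$ and $|\theta|+\delta\asymp\Theta$, where $\theta=\log(a/b)$ and $\Theta\ge\delta$. By the decay of $V$ and $\widehat{w_2}$, only $\Theta\le N^\eps/H$ and $M\le N^{1+\eps}$ matter. In particular $b\asymp M$. On the piece indexed by $\Theta$ we have
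\[
 \delta^j\Psi^{(j)}(\theta)\ll_j\min(1,G\Theta)\qquad(j\ge0).
\]
Indeed, for $j=0$ this follows from $\Psi(0)=0$, and for $j\ge1$ the left side is $O((G\delta)^j)$. Each piece is therefore $HM^{-1}\min(1,G\Theta)$ times a sum \eqref{eq:S}, with $\psi$ as in Proposition \ref{prop:large}.

By Proposition \ref{prop:large}, the pieces with $M\ge N^{1/3}$ contribute
\[
 \ll N^\eps\big(N^{7/6}+HN^{2/3}G^{1/2}\big)=N^\eps\big(N^{7/6}+HN^{98/99}\big).
\]
The terms $a=b$ vanish, because $\Psi(0)=0$. So by Proposition \ref{prop:small} the other pieces contribute
\[
 \ll N^{10/9+\eps}H^{1/6}\le N^\eps\,(N^{7/6})^{5/6}(HN^{98/99})^{1/6}.
\]
This proves \eqref{eq:goal}. It remains to prove the two propositions.

\subsection{Quadratic sums and lattices}
Let $\Lambda$ be a lattice in $\R^k$. For a subgroup $\Delta$, let $d(\Delta)$ be its covolume in its real span, with $d(0)=1$. Put
\[
 h_i(\Lambda)=\max_{\operatorname{rank}\Delta=i}d(\Delta)^{-1},\qquad h(\Lambda)=\max_{0\le i\le k}h_i(\Lambda).
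\]
We have $h(g\Lambda)\asymp h(\Lambda)$ if $g$ and $g^{-1}$ are bounded. Also
\begin{equation}\label{eq:count}
 h(\Lambda)\asymp\sup_{x\in\R^k}\#\big(\Lambda\cap(x+[-1,1]^k)\big).
\end{equation}
This is a standard consequence of Minkowski's second theorem: both sides are comparable to $\prod_i\max(1,\lambda_i^{-1})$, where the $\lambda_i$ are the successive minima.

\begin{lemma}\label{lem:weyl}
Let $\Gamma\subset\R^k$ be a lattice with dual $\Gamma^*$, let $\xi\in\R^k$, and let $\mathcal Q$ be a real quadratic form. Let $F$ be smooth and supported in a fixed ball, with each derivative $O(1)$. Then
\[
 \Big|\sum_{z\in\Gamma+\xi}F(z)e(\mathcal Q(z))\Big|^2\ll\frac{h(\Lambda)}{d(\Gamma)},\qquad
 \Lambda=\{(m,\,m^*-\nabla\mathcal Q(m)):m\in\Gamma,\ m^*\in\Gamma^*\}.
\]
\end{lemma}

\begin{proof}
The left side equals
\[
 \sum_{m\in\Gamma}e(\mathcal Q(m))\sum_{z\in\Gamma+\xi}F(z+m)\overline{F(z)}\,e(z\cdot\nabla\mathcal Q(m)).
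\]
Only $|m|\ll1$ contribute. By Poisson summation, the inner sum is
\[
 \ll d(\Gamma)^{-1}\sum_{m^*\in\Gamma^*}(1+|m^*-\nabla\mathcal Q(m)|)^{-k-1}.
\]
Divide $\R^{2k}$ into unit cubes and apply \eqref{eq:count}.
\end{proof}

Let $\mathcal P_j$ be the space of real polynomials in $v$ of degree at most $j$, with the monomials as an orthonormal basis. Put $\mathcal E=\mathcal P_2\oplus\mathcal P_2$. For $u\in\R$ and $\ell>0$, define a linear map of $\mathcal E$ by
\[
 (g_{u,\ell}f)(v)=\ell^{-1}f(u+\ell v).
\]
It has determinant one, and
\begin{equation}\label{eq:group}
 g_{u',\ell'}\,g_{u,\ell}=g_{u+\ell u',\,\ell\ell'}.
\end{equation}

\begin{lemma}\label{lem:average}
For every lattice $\Lambda\subset\mathcal E$ and $0<\tau\le1$,
\[
 \int_{-1/2}^{1/2}h(g_{u,\tau}\Lambda)^{1/2}\,du\ll_\eps\tau^{-\eps}h(\Lambda)^{1/2}.
\]
\end{lemma}

\begin{proof}
We follow the method of \cite[Section 5]{EMM}. We first claim that there is an absolute constant $C\ge1$ such that
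\begin{equation}\label{eq:vector}
 \frac12\int_{-1}^1\|g_{u,\eta}w\|^{-1/2}\,du\le C\|w\|^{-1/2}
\end{equation}
for $0<\eta\le1$ and every nonzero $w$ in an exterior power of $\mathcal E$.

The maps $g_{u,\eta}$ come from triangular matrices in the action of $\mathrm{SL}_2(\R)$ on pairs of binary quadratic forms. The eigenvalues of $g_{0,\eta}$ on $\mathcal E$ are $\eta^{-1},1,\eta$, each occurring twice. On any exterior power they are therefore of the form $\eta^j$ with $|j|\le2$. By complete reducibility, each exterior power is a sum of spaces $\mathcal P_{2m}$ with $m\in\{0,1,2\}$, on which the action is $f\mapsto\eta^{-m}f(u+\eta v)$. Projecting $w$ to its largest component, we reduce to the case $w=f\in\mathcal P_{2m}$ with $\|f\|=1$.

For $|v|\le2$ we have $|f(v)|\asymp\prod_\rho|v-\rho|$, where $\rho$ runs over the complex roots of $f$ with $|\rho|\le3$. Let $r(u)$ be the smaller of $1$ and the distance from $u$ to these roots. Some $v\in[u-\eta,u+\eta]$ is at distance at least $\eta/10$ from every root, and then $|v-\rho|\gg\eta+r(u)$ for each $\rho$. Hence
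\[
 \|g_{u,\eta}f\|\gg\eta^{-m}(\eta+r(u))^{2m}.
\]
For $m=0,1,2$ we have $\int_{-1}^1\eta^{m/2}(\eta+r(u))^{-m}\,du\ll1$. This proves \eqref{eq:vector}.

Now fix $\eta\le1/3$ so small that $C+1\le\eta^{-\eps}$. Choose $L\ge1$ bounding the norms of $g_{u,\eta}^{\pm1}$ on all exterior powers, for $|u|\le1$. For a function $\mathcal F$ of a lattice, put $A\mathcal F(\Lambda)=\frac12\int_{-1}^1\mathcal F(g_{u,\eta}\Lambda)\,du$. We show that, for $0<i<6$,
\begin{equation}\label{eq:system}
 A(h_i^{1/2})\le Ch_i^{1/2}+L\max_{1\le j\le\min(i,6-i)}(h_{i-j}h_{i+j})^{1/4}.
\end{equation}
Let $\Delta$ be a primitive subgroup attaining $h_i(\Lambda)$. Suppose that every other primitive subgroup of rank $i$ has covolume at least $L^2d(\Delta)$. Then $g_{u,\eta}\Delta$ attains $h_i(g_{u,\eta}\Lambda)$ for all $|u|\le1$, and \eqref{eq:system} follows from \eqref{eq:vector}. Otherwise there is another such subgroup $\Delta'$ with
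\[
 d(\Delta\cap\Delta')\,d(\Delta+\Delta')\le d(\Delta)d(\Delta')\le L^2d(\Delta)^2.
\]
The first inequality is the usual submodularity of covolume (see \cite[Lemma 5.6]{EMM}). Thus $h_i^2\le L^2h_{i-j}h_{i+j}$ at $\Lambda$ for some $j\ge1$. Since $h_i(g_{u,\eta}\Lambda)\le Lh_i(\Lambda)$, we obtain \eqref{eq:system} in this case too.

Take $\kappa=1/(5L)$ and $\mathcal F=\sum_{i=0}^6\kappa^{i(6-i)}h_i^{1/2}$. Then $\mathcal F\asymp_\eps h^{1/2}$, and
\[
 \kappa^{i(6-i)}(h_{i-j}h_{i+j})^{1/4}\le\kappa^{j^2}\mathcal F .
\]
The functions $h_0$ and $h_6$ are invariant, so \eqref{eq:system} gives $A\mathcal F\le(C+1)\mathcal F$. Hence $A^k\mathcal F\le\eta^{-k\eps}\mathcal F$ for $k\ge1$.

By \eqref{eq:group}, $A^k\mathcal F(\Lambda)$ is the expectation of $\mathcal F(g_{u,\eta^k}\Lambda)$ for $u=u_1+\eta u_2+\dots+\eta^{k-1}u_k$, where the $u_i$ are independent and uniform on $[-1,1]$. Since $|u-u_1|\le1/2$, the density of $u$ equals $1/2$ on $[-1/2,1/2]$. This proves the lemma for $\tau=\eta^k$. Any other $\tau$ is within a bounded factor of such a power.
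\end{proof}

\subsection{Proof of Proposition \ref{prop:large}}
For a real parameter $s$, introduce the linear coordinates
\[
 x=\frac\nu N,\qquad y=\frac{e^{-s/2}a-e^{s/2}b}{M},\qquad z=\frac{e^{-s/2}a+e^{s/2}b}{2M}.
\]
As $(a,b)$ runs over $\Z^2$, the point $(y,z)$ runs over a lattice $\Gamma_s$ of covolume $M^{-2}$. For $a,b>0$ we have
\begin{equation}\label{eq:log}
 \log\frac ab=s+2\operatorname{artanh}\frac{y}{2z}=s+\frac yz+\Big(\frac yz\Big)^3R\Big(\frac yz\Big),
\end{equation}
with $R$ analytic on $(-2,2)$.

Let $\phi$ be smooth and supported in $[-1,1]$, with integral one. Insert into \eqref{eq:S} the identity
\[
 1=\delta^{-2}\iint\phi\Big(\frac{\log(a/b)-s}\delta\Big)\phi\Big(\frac{x/z-u}\delta\Big)\,du\,ds .
\]
This gives $S=\delta^{-2}\iint S(s,u)\,du\,ds$, say, where $S(s,u)$ vanishes unless $|s|+\delta\asymp\Theta$ and $|u|\ll1$. In $S(s,u)$ we use the coordinates
\[
 X=\frac{x-uz}\delta,\qquad Y=\frac y\delta,\qquad Z=z .
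\]
They run over a translate of a lattice of covolume $(NM^2\delta^2)^{-1}$. On the support of the summand, $X,Y\ll1$ and $Z\asymp1$. Since $N^2=\delta^{-3}$, \eqref{eq:log} gives
\[
 \alpha\nu^2\log\frac ab=\mathcal Q+\alpha\frac{X^2Y}Z+\alpha x^2\Big(\frac YZ\Big)^3R\Big(\frac{\delta Y}Z\Big),
 \qquad \mathcal Q=\alpha\delta^{-3}(sx^2+2uxy-u^2yz).
\]
The last two terms of the phase have bounded derivatives in $(X,Y,Z)$. So does $\delta^{-1}(\log(a/b)-s)$, and hence so do all the weights, including $\psi(\log(a/b))$. We may therefore apply Lemma \ref{lem:weyl} in the coordinates $(X,Y,Z)$, with the quadratic form $\mathcal Q$.

We now identify the resulting lattice. Let $(x,y,z)$ run over $N^{-1}\Z\times\Gamma_s$, and let $(x^*,y^*,z^*)$ run over its dual $N\Z\times\Gamma_s^*$. Subtracting the gradient of $\mathcal Q$ in $(x,y,z)$ gives the covector
\[
 \xi_1=x^*-2\alpha\delta^{-3}(sx+uy),\qquad
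 \xi_2=y^*-\alpha\delta^{-3}(2ux-u^2z),\qquad
 \xi_3=z^*+\alpha\delta^{-3}u^2y .
\]
Thus the lattice of Lemma \ref{lem:weyl} consists of the vectors $(X,Y,Z,\delta\xi_1,\delta\xi_2,u\xi_1+\xi_3)$. Consider the polynomials
\begin{align*}
 f_1(v)&=\delta^2y^*-2\alpha\delta^{-1}xv+\alpha\delta^{-1}zv^2,\\
 f_2(v)&=\delta z^*+(\delta x^*-2\alpha\delta^{-2}sx)v-\alpha\delta^{-2}yv^2 .
\end{align*}
The pairs $(f_1,f_2)$ form a lattice $\Lambda_s\subset\mathcal E$ which does not depend on $u$. Direct calculation gives
\[
 g_{u,\delta}(f_1,f_2)=\big(\delta\xi_2-2\alpha Xv+\alpha Zv^2,\ \ u\xi_1+\xi_3+\delta\xi_1v-\alpha Yv^2\big).
\]
So the lattice of Lemma \ref{lem:weyl} is the image of $g_{u,\delta}\Lambda_s$ under a fixed linear isomorphism. Since $\delta^{-2}(NM^2\delta^2)^{1/2}=N^{7/6}M$, we obtain
\begin{equation}\label{eq:cells}
 S\ll N^{7/6}M\int_{|s|+\delta\asymp\Theta}\ \int_{|u|\ll1}h(g_{u,\delta}\Lambda_s)^{1/2}\,du\,ds .
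\end{equation}

We next bound the height at the coarser scale $\ell=M/N$. Note that $\ell\ge\delta$, because $M\ge N^{1/3}$. Let
\[
 \Phi(\theta)=h\big(\{(\delta^{1/2}q,\ \delta^{-1/2}(p-q\theta)):p,q\in\Z\}\big).
\]
We claim that, for every real $u_0$,
\begin{equation}\label{eq:start}
 h(g_{u_0,\ell}\Lambda_s)\ll\Phi(2\alpha s)\,\Phi(e^s)^2 .
\end{equation}
By \eqref{eq:count} it suffices to count the lattice points in a cube. We do this in three stages, using $N=\delta^{-3/2}$.

The two coefficients of $v^2$ determine $(y,z)$. Up to constant factors they are
\[
 (\ell\delta^{-2}y,\ \ell\delta^{-1}z)=\big(\delta^{-1/2}e^{-s/2}(a-e^sb),\ \half\delta^{1/2}(e^{-s/2}a+e^{s/2}b)\big).
\]
These points form a unimodular planar lattice $L_s$, which differs from the lattice defining $\Phi(e^s)$ by a bounded map with bounded inverse. So there are $O(\Phi(e^s))$ choices for $(y,z)$.

Given $(y,z)$, write $x=q/N$ and $x^*=Np$. The two coefficients of $v$ run over a translate of the lattice of points
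\[
 \big(-2\alpha\delta^{1/2}q,\ \delta^{-1/2}(p-2\alpha sq)\big).
\]
So there are $O(\Phi(2\alpha s))$ choices for $(x,x^*)$.

Given these four coordinates, the two constant terms run over a translate of the lattice of points $\ell^{-1}(\delta^2y^*,\delta z^*)$. This is the dual of $L_s$, and the dual of a unimodular planar lattice is a rotation of it. So there are $O(\Phi(e^s))$ choices for $(y^*,z^*)$, and \eqref{eq:start} follows.

Cover the range of $u$ in \eqref{eq:cells} by $O(1+\ell^{-1})$ intervals of length $\ell$. On the interval with centre $u_0$ we have $g_{u,\delta}=g_{(u-u_0)/\ell,\,\delta/\ell}\,g_{u_0,\ell}$. Hence Lemma \ref{lem:average} and \eqref{eq:start} give
\begin{equation}\label{eq:uint}
 \int_{|u|\ll1}h(g_{u,\delta}\Lambda_s)^{1/2}\,du\ll(MN)^\eps(1+\ell)\big(\Phi(2\alpha s)^{3/2}+\Phi(e^s)^{3/2}\big).
\end{equation}

It remains to integrate over $s$. We claim that
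\begin{equation}\label{eq:sint}
 \int_{|\theta|+\delta\asymp\Theta}\Phi(\theta)^{3/2}\,d\theta\ll\Theta+\delta^{3/4}\Theta^{-1/2}.
\end{equation}
The set where $\Phi=1$ contributes $O(\Theta)$. If $\Phi(\theta)>1$, then
\[
 \Phi(\theta)=\big(\delta q^2+\delta^{-1}(p-q\theta)^2\big)^{-1/2}
\]
for some coprime $p,q$ with $1\le q\le\delta^{-1/2}$ and $|p-q\theta|\le\delta^{1/2}$. If $p=0$, then $q=1$ and $\Phi(\theta)\asymp\delta^{1/2}/\Theta$, which gives the second term in \eqref{eq:sint}. Otherwise $1\le|p|\ll q\Theta$. For each such pair the integral of the $3/2$ power over $\R$ is $O(\delta^{1/4}q^{-3/2})$. These pairs therefore contribute $\ll\delta^{1/4}\Theta\sum_{q\le\delta^{-1/2}}q^{-1/2}\ll\Theta$, proving \eqref{eq:sint}.

The function $\Phi$ has period one, so we may apply \eqref{eq:sint} with $\theta=2\alpha s$ and with $\theta=e^s-1$. Combining this with \eqref{eq:cells} and \eqref{eq:uint}, and noting that $N^{7/6}\delta^{3/4}=N^{2/3}$, we obtain the proposition. \qed

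\subsection{Proof of Proposition \ref{prop:small}}
We need a result of Bourgain, Konyagin and Shparlinski \cite{BKS}. The short proof below follows Cilleruelo \cite{C}.

\begin{lemma}\label{lem:product}
Let $\mathcal A$ be a set of positive reduced fractions with numerators and denominators at most $B$. Then the product set satisfies $|\mathcal A|^2\ll B^\eps|\mathcal A\mathcal A|$.
\end{lemma}

\begin{proof}
Let $m(r,s)$ count the pairs $(a/b,a'/b')\in\mathcal A^2$ with $(a,b')=r$ and $(a',b)=s$. Given $r$ and $s$, the product determines $aa'$ and $bb'$, so $m(r,s)\ll B^\eps|\mathcal A\mathcal A|$. Let $n(r,s)$ count the $a/b\in\mathcal A$ with $r\mid a$ and $s\mid b$. Then $m(r,s)\le n(r,s)n(s,r)$ and $\sum_{r,s}n(r,s)\ll B^\eps|\mathcal A|$. By Cauchy's inequality,
\[
 |\mathcal A|^2=\sum_{r,s}m(r,s)\ll B^\eps|\mathcal A\mathcal A|^{1/2}\sum_{r,s}\big(n(r,s)n(s,r)\big)^{1/2}\ll B^{2\eps}|\mathcal A\mathcal A|^{1/2}|\mathcal A|. \qedhere
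\]
\end{proof}

Consider the terms of \eqref{eq:S} with $a\ne b$ and a given greatest common divisor $k=(a,b)$. They are indexed by reduced fractions $r=a/b\ne1$ with $|\log r|\ll\Theta$, whose numerators and denominators are at most some $B\asymp M/k$. There are $O(B^2\Theta)$ such fractions, and there are none unless $B\Theta\gg1$.

Let $\vartheta(r)$ be the corresponding sum over $\nu$, so that $\vartheta(r)\ll N$. Lemma \ref{lem:weyl} in dimension one gives
\[
 |\vartheta(r)|^2\ll N\,h\big(\{(q/N,\ N(p-2\alpha q\log r)):p,q\in\Z\}\big).
\]
Let $C$ be a large constant and $1\le Q\le N/2$. If $|\vartheta(r)|>CNQ^{-1/2}$, then this unimodular lattice has a nonzero vector of length less than $Q/N$. Hence
\begin{equation}\label{eq:res}
 \|2\alpha q\log r\|\le QN^{-2}
\end{equation}
for some $1\le q\le Q$, where $\|\cdot\|$ now denotes distance to the nearest integer.

Let $\mathcal A_q$ be the set of our fractions satisfying \eqref{eq:res} for a given $q$. The logarithms of the elements of $\mathcal A_q\mathcal A_q$ lie in $O(1+q\Theta)$ intervals of length $O(Q/(qN^2))$. They are also separated by $\gg B^{-4}\gg N^{-2}$, since $M\le N^{1/2}$. Thus $|\mathcal A_q\mathcal A_q|\ll Q/q+Q\Theta$. By Lemma \ref{lem:product},
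\[
 \#\{r:|\vartheta(r)|>CNQ^{-1/2}\}\ll B^\eps\sum_{q\le Q}\Big(\frac Qq+Q\Theta\Big)^{1/2}\ll B^\eps\big(Q+Q^{3/2}\Theta^{1/2}\big).
\]
We use this for dyadic values of $Q$ up to $Q_0=B^{4/3}\Theta^{1/3}$. Since $Q_0\ll N^{2/3}$ and $Q_0\Theta\gg1$, we obtain
\[
 \sum_r|\vartheta(r)|\ll NB^2\Theta Q_0^{-1/2}+NB^\eps\big(Q_0^{1/2}+Q_0\Theta^{1/2}\big)\ll NB^{4/3+\eps}\Theta^{5/6}.
\]
Summing over $k$ proves the proposition, and completes the proof of Theorem \ref{thm:main}. \qed

\section{Proofs of Theorem \ref{thm:offline} and Corollary \ref{cor}}
When $\psi=1$, the two propositions give
\begin{equation}\label{eq:fourthirds}
 S\ll NM^{4/3+\eps}\qquad(1\le M\ll N).
\end{equation}
For $M\le N^{1/2}$, use Proposition \ref{prop:small} with $\Theta=1$, and add $O(NM)$ for the terms $a=b$. For $M>N^{1/2}$, a dyadic partition in $\theta$ and Proposition \ref{prop:large} give $S\ll N^{7/6+\eps}M$, which suffices. It is important that \eqref{eq:fourthirds} has no factor $N^\eps$.

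Fix a smooth $\omega\ge0$, supported in $[1/2,2]$, such that $\sum_M\omega(m/M)=1$ for $m\ge1$. Here and below $M$ runs over $1,2,4,\dots$. For $K$ a power of two, put
\[
 \Omega_K(m)=\sum_{M\le K}\omega(m/M),\qquad \zeta_K(s)=\sum_m\Omega_K(m)m^{-s}.
\]

\begin{proposition}\label{prop:approx}
Let $s$ lie in a fixed compact subset of $2/3<\Re s<1$, and put $\sigma=\Re s$. If $N$ is large in terms of $K$, then
\[
 \frac1N\sum_{n\le N}\big|\zeta(s+iP(n))-\zeta_K(s+iP(n))\big|^2\ll K^{4/3-2\sigma+\eps},
\]
uniformly in $s$ and $K$.
\end{proposition}

\begin{proof}
By dyadic subdivision it is enough to treat $N<n\le2N$. We may also assume that $\eps$ is small. Write $s+iP(n)=\sigma+it$, so that $t\asymp N^2$. For $2\pi xy=t$ and $x\asymp y$, the Hardy--Littlewood approximate functional equation \cite[Chapter IV]{T} states that
\[
 \zeta(\sigma+it)=\sum_{m\le x}m^{-\sigma-it}+\chi(\sigma+it)\sum_{m\le y}m^{\sigma-1+it}+O(N^{-\sigma}\log N),
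\]
where $\chi(\sigma+it)\ll N^{1-2\sigma}$. Average this over $x/\sqrt{t/2\pi}\in[1/2,2]$ against a smooth probability density. The two sharp cutoffs become fixed smooth functions of $m/\sqrt{t/2\pi}$, equal to $1$ on $[0,1/2]$ and to $0$ on $[2,\infty)$.

Split both sums by means of $\omega(m/M)$. For large $N$, the pieces of the first sum with $M\le K$ add up to $\zeta_K(\sigma+it)$. For any other piece, majorize the range of $n$ by a smooth weight and expand the mean square. Apart from the factor $|\chi|^2$, we obtain $M^{-2\sigma}$ or $M^{2\sigma-2}$ times a sum \eqref{eq:S} with $\psi=1$. By \eqref{eq:fourthirds} and the triangle inequality, the root mean square of $\zeta-\zeta_K$ is
\[
 \ll\sum_{M>K}M^{2/3-\sigma+\eps}+N^{1-2\sigma}\sum_{M\ll N}M^{\sigma-1/3+\eps}+N^{-\sigma}\log N\ll K^{2/3-\sigma+\eps}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:offline}]
By \eqref{eq:nonres} and Weyl's theorem on polynomials with irrational leading coefficient,
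\begin{equation}\label{eq:weyl}
 \frac1N\sum_{n\le N}r^{iP(n)}\longrightarrow0\qquad\text{for every positive rational }r\ne1.
\end{equation}
Hence the mean square of $\zeta_K(\sigma+iP(n))$ tends to $\sum_m\Omega_K(m)^2m^{-2\sigma}$. Now let $K\to\infty$ and use Proposition \ref{prop:approx}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Extend $X_p$ to a completely multiplicative function $X_m$. Almost surely, the series $\sum X_mm^{-s}$ and the product $\prod_p(1-X_pp^{-s})^{-1}$ converge locally uniformly in $\Re s>1/2$ to the same function $\mathcal Z(s)$, which has no zeros there \cite[Chapters 5 and 6]{La}.

Let $\mathcal K$ be a compact subset of $2/3<\Re s<1$. By \eqref{eq:weyl}, $\zeta_K(s+iP(n))$ converges in law in $C(\mathcal K)$ to $\sum\Omega_K(m)X_mm^{-s}$. The supremum of a holomorphic function on $\mathcal K$ is at most a constant times its $L^2$ norm on a neighbourhood of $\mathcal K$. Hence, by orthogonality, this last sum tends to $\mathcal Z$ in mean square in $C(\mathcal K)$ as $K\to\infty$. For the same reason, Proposition \ref{prop:approx} gives
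\[
 \lim_{K\to\infty}\limsup_{N\to\infty}\frac1N\sum_{n\le N}\sup_{s\in\mathcal K}\big|\zeta(s+iP(n))-\zeta_K(s+iP(n))\big|^2=0 .
\]
This proves the convergence in law.

For the last assertion we may assume $\sigma<9/10$. Take $\mathcal K=[\sigma,9/10]+i[-1,1]$. The functions that vanish somewhere on $\mathcal K$ form a closed subset of $C(\mathcal K)$, and it has probability zero under the limit law. So the corresponding integers $n$ have density zero. By Ingham's density theorem \cite[Chapter IX]{T}, there are $O(T^{3/11+\eps})$ zeros with real part exceeding $9/10$ up to height $T$. For $T\asymp N^2$ these affect only $o(N)$ integers $n\le N$.
\end{proof}

\section{Speculation on stronger results}\label{sec:spec}
The remarks in this section are heuristic and are not used above. Under \eqref{eq:nonres} one expects $D(N)\sim2N\log N$. The factor $N^{1/6}$ is lost in \eqref{eq:cells}, where we add the contributions of $N^{4/3}$ cones in absolute value. We have already obtained square-root cancellation within the cones on average, so a better exponent should require cancellation between different cones.

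The abscissa $2/3$ has a second source, namely the range $M\approx N^{1/2}$, where the two propositions give the same bound. Suppose that the sums over $\nu$ in \eqref{eq:S} had square-root cancellation on average over $a\ne b$, giving $S\ll M^\eps(NM+N^{1/2}M^2)$. The critical range would then move to $M\approx N^{2/3}$, and Theorem \ref{thm:offline} would extend to $\sigma>5/8$. What is missing is a better count of the fractions $r$ satisfying \eqref{eq:res} for some $q\le Q$.

Our argument gives no lower bound for $D(N)$. For arithmetic progressions, Li and Radziwi\l\l\ \cite{LR} showed that at least one third of the points are not zeros. We cannot answer even the following question.

\begin{question}
Is $\zeta(\half+in^2)\ne0$ for infinitely many integers $n$?
\end{question}

\begin{thebibliography}{BGHM}
\bibitem[B]{B} J. Bourgain, \emph{Decoupling, exponential sums and the Riemann zeta function.} J. Amer. Math. Soc. 30 (2017), 205--224.

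\bibitem[BKS]{BKS} J. Bourgain, S. Konyagin, and I. Shparlinski, \emph{Product sets of rationals, multiplicative translates of subgroups in residue rings, and fixed points of the discrete logarithm.} Int. Math. Res. Not. IMRN 2008, Art. ID rnn090.

\bibitem[BGHM]{BGHM} P. Buterus, F. G\"otze, T. Hille, and G. Margulis, \emph{Distribution of values of quadratic forms at integral points.} Invent. Math. 227 (2022), 857--961.

\bibitem[C]{C} J. Cilleruelo, \emph{A note on product sets of rationals.} Int. J. Number Theory 12 (2016), 1415--1420.

\bibitem[E]{El} N. Elkies, \emph{Rational points near curves and small nonzero $|x^3-y^2|$ via lattice reduction.} Algorithmic number theory (Leiden, 2000), Lecture Notes in Comput. Sci. 1838, Springer, 2000, 33--63.

\bibitem[EMM]{EMM} A. Eskin, G. Margulis, and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture.} Ann. of Math. (2) 147 (1998), 93--141.

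\bibitem[Gd]{Good} A. Good, \emph{Diskrete Mittel f\"ur einige Zetafunktionen.} J. Reine Angew. Math. 303/304 (1978), 51--73.

\bibitem[Gz]{Go} F. G\"otze, \emph{Lattice point problems and values of quadratic forms.} Invent. Math. 157 (2004), 195--226.

\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The twelfth power moment of the Riemann zeta-function.} Quart. J. Math. Oxford (2) 29 (1978), 443--462.

\bibitem[HBH]{HBH} D. R. Heath-Brown and M. N. Huxley, \emph{Exponential sums with a difference.} Proc. London Math. Soc. (3) 61 (1990), 227--250.

\bibitem[Hu]{Hu} M. N. Huxley, \emph{The rational points close to a curve.} Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 21 (1994), 357--375.

\bibitem[Iv]{Iv} A. Ivi\'c, \emph{The Riemann zeta-function.} Wiley, New York, 1985.

\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory.} Amer. Math. Soc. Colloq. Publ. 53, Providence, RI, 2004.

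\bibitem[K]{K} H. Kobayashi, \emph{Mean-square values of the Riemann zeta function on arithmetic progressions.} arXiv:2401.01892.

\bibitem[La]{La} A. Laurin\v{c}ikas, \emph{Limit theorems for the Riemann zeta-function.} Kluwer, Dordrecht, 1996.

\bibitem[LR]{LR} X. Li and M. Radziwi\l\l, \emph{The Riemann zeta function on vertical arithmetic progressions.} Int. Math. Res. Not. IMRN 2015, no. 2, 325--354.

\bibitem[P]{Pa} \L. Pa\'nkowski, \emph{Joint universality for dependent $L$-functions.} Ramanujan J. 45 (2018), 181--195.

\bibitem[S]{S} A. Sourmelidis, \emph{Discrete moments of the Riemann zeta-function near $\sigma=1$.} arXiv:2002.02772.

\bibitem[T]{T} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function.} Second edition, revised by D. R. Heath-Brown, Oxford University Press, 1986.
\end{thebibliography}
\end{document}
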